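\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sph}{\mathcal{E}}

\title{The Saint-Venant inequality for the Lam\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for the clamped elastic body of given volume in $\R^N$ that minimizes the first
eigenvalue of the Lam\'e system with $L^1$ normalization, or equivalently that has the largest
compliance under bounded loads. We solve this problem in every dimension when the Poisson ratio
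satisfies $\nu\le 1/3$. The unique optimal shape is the prolate spheroid whose axis ratio is the
ratio of the longitudinal and transverse wave speeds. This gives the sharp $L^1$
Poincar\'e--Korn inequality and covers every isotropic material in plane stress. In the plane the
inequality is false for $\nu>49/130$. For a uniform load, we prove that the same spheroid is
optimal for all Poisson ratios, with a quadratic stability estimate. Finally, for the usual first
eigenvalue in the plane and $\nu\le 0.146$, we show that the corresponding ellipse is within
$6.3\%$ of the minimum.
\end{abstract}

\tableofcontents

\section{Introduction}

For the Dirichlet Laplacian, the best shape of given volume is known for the two basic quantities
attached to a domain:
\begin{itemize}
\item the first eigenvalue is smallest for the ball (the Faber--Krahn inequality),
\item the torsional rigidity is largest for the ball (the Saint-Venant inequality, proved by
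P\'olya \cite{Polya}),
\item in both cases the deficit controls the square of the distance to a ball (Brasco,
De~Philippis and Velichkov \cite{BDV}).
\end{itemize}
The two inequalities are the cases $q=2$ and $q=1$ of one problem, the minimization of
$\int|\nabla v|^2/\|v\|_{L^q}^2$, and both follow from Schwarz symmetrization.

Symmetrization does not apply to coupled systems, and the ball often fails to be optimal. This
happens in three dimensions for the Stokes operator \cite{HMP}, for the curl operator \cite{EP}
and for the vector Laplacian \cite{KLZ}. There has been recent progress on scalar problems of
fourth order, for which symmetrization is not available either. A Saint-Venant inequality for
clamped plates is proved in \cite{ABLL}. The buckling conjecture of P\'olya and Szeg\H{o} is
proved for $N\le 47$ in \cite{DSZ}, building on a planar argument of Tang and Zhang. In these
results the optimal shape is still the ball.

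We consider here the system of linear elasticity. Let $N\ge2$, and let the Lam\'e coefficients
satisfy $\mu>0$ and $\lambda+\mu>0$. With $\nu<1/2$ the Poisson coefficient, we put
\begin{equation}\label{param}
a=\frac{\lambda+\mu}{\mu}=\frac1{1-2\nu},\qquad
\beta=\sqrt{1+a}=\sqrt{\frac{\lambda+2\mu}{\mu}} .
\end{equation}
The number $\beta$ is the speed of pressure waves divided by the speed of shear waves. For an
open set $\Omega\subset\R^N$ with $0<|\Omega|<\infty$ and for $q\in[1,2]$, let
\begin{equation}\label{defL}
\Lambda(\Omega;q)=\inf_{u\in H^1_0(\Omega)^N\setminus\{0\}}
\frac{\mu E(u)}{\|u\|_{L^q}^2},\qquad
E(u)=\int_{\R^N}\big(|\nabla u|^2+a(\Div u)^2\big)\,dx .
\end{equation}
The shape optimization problem is
\begin{equation}\label{pb}
\boxed{\ \inf\{\Lambda(\Omega;q)\ :\ \Omega\subset\R^N\text{ open},\ |\Omega|=V\}.\ }
\end{equation}

For $q=2$, $\Lambda(\Omega):=\Lambda(\Omega;2)$ is the first eigenvalue of the Lam\'e system.
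Problem \eqref{pb} was studied in this case by Henrot, Lemenant and Privat \cite{HLP}, whose paper
is our starting point; see also the earlier work \cite{KS}. They prove that a minimizer exists. In
the plane they show that the disk is a weak local minimizer for $\nu>0.349\ldots$, and that it is
not a global one for $\nu\le0.4$. De~Philippis, Hirsch and Nahon \cite{DHN} have since obtained
Lipschitz regularity for the associated free boundary problem. These works leave open a basic
question: when the optimal body is not round, what is it?

We answer this question for $q=1$. The number $1/\Lambda(\Omega;1)$ is the vectorial counterpart
of the torsional rigidity. It is the largest compliance of the clamped body $\Omega$ under a load
$f$ with $|f|\le1$ (see Section~\ref{sec:compl}). We call \emph{Lam\'e spheroid} any image under a
rigid motion of
\begin{equation}\label{spheroid}
\Sph=\Big\{x=(x_1,x')\in\R\times\R^{N-1}:\ \frac{x_1^2}{\beta^2}+|x'|^2<\rho^2\Big\},
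\qquad\rho>0,
\end{equation}
and we write $\omega_N$ for the volume of the unit ball. Our main result, proved in
Section~\ref{sec:main}, is the following.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $\nu\le1/3$, that is $0<a\le3$. Every open set $\Omega\subset\R^N$ of finite
positive measure satisfies
\begin{equation}\label{main}
|\Omega|^{1+2/N}\Lambda(\Omega;1)\ \ge\ N(N+2)\,\omega_N^{2/N}\,
\mu^{1-1/N}(\lambda+2\mu)^{1/N}.
\end{equation}
Equality holds for Lam\'e spheroids. Any set for which equality holds coincides with a Lam\'e
spheroid up to a set of measure zero.
\end{theorem}

The range $\nu\le1/3$ includes steel, glass and concrete. For a thin sheet loaded in its own plane
(plane stress), $\lambda$ is replaced by $2\lambda\mu/(\lambda+2\mu)$, so that $a$ becomes
$(1+\nu)/(1-\nu)$. The condition $a\le3$ then holds for \emph{every} isotropic material. In
general some restriction is necessary: for $N=2$, inequality \eqref{main} is false when
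$\nu>49/130\simeq0.377$ (Proposition~\ref{prop:fail}).

One motivation of \cite{HLP} is the best constant in the Poincar\'e--Korn inequality, which
corresponds to $a=1$. Let $e(u)=(\nabla u+\nabla u^T)/2$.

\begin{corollary}\label{cor:korn}
If $u\in H^1(\R^N)^N$ and $|\{u\ne0\}|\le V<\infty$, then
\[
\|u\|_{L^1}^2\le\frac{2^{1-1/N}}{N(N+2)\,\omega_N^{2/N}}\;V^{1+2/N}\,\|e(u)\|_{L^2}^2 .
\]
The constant is sharp. It is attained on the prolate spheroid with axis ratio $\sqrt2$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses no rearrangement. To a displacement $u$ we attach the
positive symmetric tensor
\[
A(u)=|u|\,I+(\beta-1)\frac{u\otimes u}{|u|}.
\]
The key point is an algebraic identity. It shows that $|\Div A(u)|^2$ is bounded by the Lam\'e
energy density, up to a null Lagrangian, when $\beta\le2$. We then estimate
$\int(\det A(u))^{1/N}$ by optimal transport. This second step is Serre's argument for positive
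tensors \cite{Serre}, which extends the transport proofs of the isoperimetric and Sobolev
inequalities \cite{MS,CNV}. A pointwise nonlinear transform corrected by divergence terms is also
the basis of \cite{DSZ}, where the transform is scalar and the comparison is with a ball.

In Section~\ref{sec:uniform} we treat a uniform load such as gravity, and the restriction on $\nu$
disappears. For a unit vector $\xi$, let $C(\Omega,\xi)$ be the compliance under the constant load
$\xi$. Let $\delta_\xi(\Omega)$ be the infimum of $|\Omega\triangle\Sph'|/|\Omega|$ over the
Lam\'e spheroids $\Sph'$ of volume $|\Omega|$ whose long axis is parallel to $\xi$.

\begin{theorem}\label{thm:uniform}
Let $N\ge2$ and let $\nu<1/2$ be arbitrary. There is $c_N>0$, depending only on $N$, such that
for every open set $\Omega$ of finite positive measure
\begin{equation}\label{unif}
\Big(1+\frac{c_N}{\beta^2}\,\delta_\xi(\Omega)^2\Big)\,C(\Omega,\xi)\ \le\
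\frac{|\Omega|^{1+2/N}}{N(N+2)\,\omega_N^{2/N}\,\mu^{1-1/N}(\lambda+2\mu)^{1/N}} .
\end{equation}
Equality holds for Lam\'e spheroids with long axis parallel to $\xi$. Up to null sets, these are
therefore the only maximizers of $C(\cdot,\xi)$ at given volume.
\end{theorem}

In Section~\ref{sec:eigen} we return to $q=2$. We do not determine the minimizer in this case, but
we locate the minimum in the plane. Below, $j_{m,1}$ is the first positive zero of the Bessel
function $J_m$.

\begin{theorem}\label{thm:eigen}
Let $N=2$ and $\nu\le(2-\sqrt2)/4\simeq0.146$. For every open set $\Omega$ of finite positive area
and every Lam\'e ellipse $\Sph$,
\[
|\Omega|\,\Lambda(\Omega)\ge\sqrt3\,\pi^2\sqrt{\mu(\lambda+2\mu)},\qquad
|\Sph|\,\Lambda(\Sph)<\pi j_{0,1}^2\sqrt{\mu(\lambda+2\mu)} .
\]
\end{theorem}

The two constants are $17.09\ldots$ and $18.16\ldots$, so the ellipse is within $6.3\%$ of the
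minimum. For comparison, the lower bound given by \cite[Proposition 2.1]{HLP} is
$\pi j_{0,1}^2\,\mu$, which does not depend on $\lambda$. The rhombi of \cite{HLP} give the upper
bound $2\pi^2\sqrt{\mu(\lambda+2\mu)}$.

\section{Setting and elementary comparisons}

Functions of $H^1_0(\Omega)$ are extended by zero. We write $(\nabla u)_{ij}=\partial_ju_i$ and
$(\Div A)_i=\sum_j\partial_jA_{ij}$, and we use the Frobenius norm for matrices.

\subsection{Link with the Korn inequality}

For a square matrix $G$, set $\mathcal N(G)=(\tr G)^2-\tr(G^2)$. Two integrations by parts and a
density argument give
\begin{equation}\label{null}
\int_{\R^N}\mathcal N(\nabla u)\,dx=0\qquad\text{for all }u\in H^1(\R^N)^N .
\end{equation}
It follows that $\mu E(u)=\int\big(2\mu|e(u)|^2+\lambda(\Div u)^2\big)$. In particular,
$E(u)=2\|e(u)\|_{L^2}^2$ when $a=1$. In the plane, $\mathcal N(G)=2\det G$.

\subsection{Link with the compliance}\label{sec:compl}

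Given $f\in L^\infty(\Omega)^N$, let $u_f\in H_0^1(\Omega)^N$ solve
$-\mu\Delta u_f-(\lambda+\mu)\nabla\Div u_f=f$. The compliance is
\begin{equation}\label{compl}
C(\Omega,f)=\int_\Omega f\cdot u_f\,dx
=\max_{u\in H^1_0(\Omega)^N\setminus\{0\}}\frac{\big(\int_\Omega f\cdot u\big)^2}{\mu E(u)} .
\end{equation}
Exchanging the two suprema, we obtain
\[
\sup_{|f|\le1}C(\Omega,f)=\frac1{\Lambda(\Omega;1)} .
\]

\subsection{Reminders on the scalar problem}

The torsional rigidity of a ball $B=B(0,R)$ of volume $V$ is
\begin{equation}\label{tau}
\tau(V)=\frac{V^{1+2/N}}{N(N+2)\,\omega_N^{2/N}}=\frac1{N^2}\int_B|y|^2\,dy .
\end{equation}
The Saint-Venant inequality, which holds in every dimension $N\ge1$, reads
$(\int v)^2\le\tau(|\Omega|)\int|\nabla v|^2$ for $v\in H^1_0(\Omega)$. On $B$, the function
$v=R^2-|y|^2$ gives equality.

We shall also use the main theorem of \cite{BDV} in the case $q=1$. For $N\ge2$ there is $c_N>0$
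such that, for every open set $\Omega$ of finite positive measure and every $v\in H^1_0(\Omega)$,
\begin{equation}\label{BDV}
\big(1+c_N\,\delta(\Omega)^2\big)\Big(\int_\Omega v\Big)^2\le\tau(|\Omega|)\int_\Omega|\nabla v|^2 .
\end{equation}
Here $\delta(\Omega)$ is the minimum of $|\Omega\triangle B|/|\Omega|$ over the balls $B$ of
volume $|\Omega|$.

\subsection{The case of spheroids}

Let $\widetilde\Omega=\{(z_1,z'):(\beta z_1,z')\in\Omega\}$, so that
$|\widetilde\Omega|=|\Omega|/\beta$. For $v\in H^1_0(\widetilde\Omega)$, the field
$u(x)=v(x_1/\beta,x')\,e_1$ satisfies
\begin{equation}\label{stretch}
E(u)=\int\big(\beta^2(\partial_1u_1)^2+|\nabla'u_1|^2\big)=\beta\int|\nabla v|^2,\qquad
\|u\|_{L^q}^q=\beta\,\|v\|_{L^q}^q ,
\end{equation}
where $\nabla'$ is the gradient in $x'$. If $\Omega=\Sph$, then $\widetilde\Omega=B(0,\rho)$.
Choosing $v=\rho^2-|z|^2$ and writing $V=|\Sph|$, we get
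\begin{equation}\label{value}
\frac{\|u\|_{L^1}^2}{E(u)}=\frac{(\int u_1)^2}{E(u)}=\beta\,\tau(V/\beta)=\beta^{-2/N}\tau(V).
\end{equation}
Since $\mu\beta^{2/N}=\mu^{1-1/N}(\lambda+2\mu)^{1/N}$, this is the value that appears in
\eqref{main} and \eqref{unif}. Hence spheroids give equality in both inequalities, once these are
proved.

\section{Optimality of the spheroid}\label{sec:main}

\subsection{A positive tensor attached to the displacement}

Put $t=\beta-1>0$, so that $a=t^2+2t$. The condition $a\le3$ means $t\le1$. For $z\in\R^N$ define
\[
A(z)=|z|\,I+t\,\frac{z\otimes z}{|z|}\quad(z\ne0),\qquad A(0)=0 .
\]
This matrix is symmetric, and its eigenvalues are $\beta|z|,|z|,\dots,|z|$. Therefore
\begin{equation}\label{det}
\big(\det A(z)\big)^{1/N}=\beta^{1/N}|z| .
\end{equation}
The map $A$ is Lipschitz, and it is smooth away from the origin. So if $u\in H^1(\R^N)^N$, then
$A(u)$ belongs to $H^1$ and the chain rule holds a.e.\ on $\{u\ne0\}$. On $\{u=0\}$, both
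$\nabla u$ and $\nabla A(u)$ vanish a.e.

\begin{proposition}\label{prop:identity}
If $0<a\le3$, then every $u\in H^1(\R^N)^N$ satisfies
\begin{equation}\label{energy}
\int_{\R^N}|\Div A(u)|^2\,dx\le E(u).
\end{equation}
\end{proposition}

\begin{proof}
On $\{u\ne0\}$ write $u=wn$, with $w=|u|$ and $|n|=1$. Then $A(u)=w(I+t\,n\otimes n)$, and
\[
\Div A(u)=\nabla w+t\big((n\cdot\nabla w)\,n+w(\Div n)\,n+w\,(n\cdot\nabla)n\big).
\]
Fix a point where the chain rule holds, and choose orthonormal coordinates in which $n=e_1$ at that
point. Write the gradient there in block form,
\[
G=\nabla u=\begin{pmatrix}g&r^T\\ k&M\end{pmatrix},\qquad
g\in\R,\quad r,k\in\R^{N-1},\quad m:=\tr M .
\]
We have $\partial_jw=G_{1j}$, $\partial_jn_1=0$, and $w\,\partial_jn_i=G_{ij}$ for $i\ge2$. Hence
\[
\Div A(u)=(\beta g+tm,\ r+tk),
\]
so that
\[
|\Div A(u)|^2=\beta^2g^2+2\beta t\,gm+t^2m^2+|r|^2+2t\,r\cdot k+t^2|k|^2 .
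\]
On the other hand, $\mathcal N(G)=2gm+m^2-2\,r\cdot k-\tr(M^2)$. Using $1+a=\beta^2$ and
$a-t=\beta t$, we find
\begin{multline*}
|G|^2+a(\tr G)^2-t\,\mathcal N(G)\\
=\beta^2g^2+2\beta t\,gm+\beta t\,m^2+|r|^2+2t\,r\cdot k+|k|^2+|M|^2+t\tr(M^2).
\end{multline*}
Let $M_s$ and $M_a$ be the symmetric and antisymmetric parts of $M$, so that
$\tr(M^2)=|M_s|^2-|M_a|^2$. Subtracting the last two formulae gives the identity
\begin{multline}\label{identity}
|\nabla u|^2+a(\Div u)^2-t\,\mathcal N(\nabla u)-|\Div A(u)|^2\\
=(1-t^2)|k|^2+(1+t)|M_s|^2+(1-t)|M_a|^2+t\,m^2 .
\end{multline}
The right-hand side is nonnegative for $0<t\le1$. The left-hand side does not depend on the choice
of coordinates, and it vanishes a.e.\ on $\{u=0\}$. We integrate it and use \eqref{null}.
\end{proof}

\subsection{An inequality for positive tensors}

The next statement is a variant, with the divergence measured in $L^2$, of the determinant
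inequality of Serre \cite{Serre}. We give the proof because it is needed for the case of equality.

It relies on the theorem of Brenier and McCann \cite{Brenier,McC95}, and on the Jacobian equation
of \cite{McC97}, in the following form. Let $\Omega$ be measurable with $0<|\Omega|<\infty$, and
let $B=B(0,R)$ have the same volume. There is a convex $R$-Lipschitz function $\varphi:\R^N\to\R$
whose gradient pushes the Lebesgue measure on $\Omega$ forward to the Lebesgue measure on $B$. Its
distributional Hessian is a measure with values in the nonnegative symmetric matrices,
\[
D^2\varphi=H\,dx+D^2_s\varphi\qquad\text{with }D^2_s\varphi\text{ singular},
\]
and $\det H=1$ a.e.\ in $\Omega$.

\begin{proposition}\label{prop:tensor}
Let $\Omega$ be measurable with $0<|\Omega|<\infty$. Let $A\in H^1(\R^N;\R^{N\times N})$ be
symmetric and nonnegative, with $A=0$ a.e.\ outside $\Omega$. Then
\begin{equation}\label{chain}
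N\int(\det A)^{1/N}\le\int A:H\le-\int_\Omega\Div A\cdot\nabla\varphi
\le N\,\tau(|\Omega|)^{1/2}\,\|\Div A\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality is the arithmetic--geometric mean inequality for the eigenvalues of
$A^{1/2}HA^{1/2}$, combined with $\det H=1$.

For the second, note that $\nabla A=0$ a.e.\ outside $\Omega$, so $A\in W^{1,1}(\R^N)$. Let
$\varphi_\varepsilon$ be a standard mollification of $\varphi$. Its first and second derivatives
are bounded, and therefore
\begin{equation}\label{ibp}
\int A:D^2\varphi_\varepsilon=-\int_\Omega\Div A\cdot\nabla\varphi_\varepsilon .
\end{equation}
As $\varepsilon\to0$, we have $\nabla\varphi_\varepsilon\to\nabla\varphi$ a.e.\ and boundedly, so
the right-hand side converges. On the left the integrand is nonnegative, and
$D^2\varphi_\varepsilon\to H$ a.e. Fatou's lemma gives the second inequality.

The third is the Cauchy--Schwarz inequality, because
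$\int_\Omega|\nabla\varphi|^2=\int_B|y|^2=N^2\tau(|\Omega|)$ by \eqref{tau}.
\end{proof}

\subsection{Proof of the inequality}

Let $u\in H^1(\R^N)^N$ vanish a.e.\ outside a measurable set $\Omega$ of finite positive measure.
We apply Proposition~\ref{prop:tensor} to $A(u)$. By \eqref{det} and \eqref{energy},
\begin{equation}\label{func}
\|u\|_{L^1}^2\le\beta^{-2/N}\,\tau(|\Omega|)\,E(u)\qquad(0<a\le3).
\end{equation}
This is \eqref{main}, and it is sharp by \eqref{value}. Taking $a=1$ gives
Corollary~\ref{cor:korn}. Since $\Omega$ is only assumed measurable in \eqref{func}, the spheroid
is also optimal among the quasi-open sets used in \cite{HLP}.

\subsection{Characterization of minimizers}

We now complete the proof of Theorem~\ref{thm:main}. Let $\Omega$ be an open set for which
\eqref{main} is an equality. The embedding of $H^1_0(\Omega)$ into $L^1(\Omega)$ is compact, so
some $u\ne0$ attains $\Lambda(\Omega;1)$. For $A=A(u)$, all the inequalities in \eqref{chain} are
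then equalities.

\medskip
\noindent{\bf Step 1.} \emph{Regularity.} Let $f=u/|u|$ where $u\ne0$, and $f=0$ elsewhere. We have
$|\int f\cdot v|\le\|v\|_{L^1}$ for all $v$, with equality for $v=u$. So $u$ is a maximizer in
\eqref{compl}, and it is a multiple of $u_f$. Since $f$ is bounded, interior regularity for
elliptic systems with constant coefficients gives $u\in C^1(\Omega)^N$. Thus the set
$U=\{x\in\Omega:u(x)\ne0\}$ is open, and $n=u/|u|$ is of class $C^1$ in $U$.

\medskip
\noindent{\bf Step 2.} \emph{The Hessian of $\varphi$ in $U$.} Let $\zeta\in C_c(U)$ with
$0\le\zeta\le1$. We split the left-hand side of \eqref{ibp} by writing $A=\zeta A+(1-\zeta)A$. The
field $\zeta A$ is continuous with compact support, so weak convergence of measures applies to the
first part. Fatou's lemma applies to the second part. We obtain
\[
\int A:H+\int\zeta A:dD^2_s\varphi\le-\int_\Omega\Div A\cdot\nabla\varphi=\int A:H .
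\]
Since $A$ is positive definite in $U$ and $\zeta$ is arbitrary, $D^2_s\varphi$ vanishes in $U$.

Next, equality in the arithmetic--geometric mean inequality means that $H$ is a multiple of
$A^{-1}$ a.e.\ in $U$. Together with $\det H=1$, this gives
\[
D^2\varphi=\beta^{1/N}\Big(I-\frac t\beta\,n\otimes n\Big)
\qquad\text{in the sense of distributions in }U .
\]

\noindent{\bf Step 3.} \emph{The direction $n$ is locally constant.} Since $t>0$, the symmetry of
the third derivatives of $\varphi$ yields
\[
\partial_k(n_in_j)=\partial_j(n_in_k)\qquad\text{in }U .
\]
Multiply by $n_i$ and sum over $i$. As $|n|=1$, we get $\partial_kn_j=\partial_jn_k$. The identity
above then reduces to $n_j\,\partial_kn_i=n_k\,\partial_jn_i$. Multiply this by $n_j$ and sum over
$j$:
\[
\partial_kn_i=n_k\sum_jn_j\,\partial_jn_i=n_k\sum_jn_j\,\partial_in_j=0 .
\]
So $n$ is constant on each connected component $U_l$ of $U$.

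\medskip
\noindent{\bf Step 4.} \emph{Conclusion.} The field $u$ vanishes quasi-everywhere outside $U$.
Hence $u\in H^1_0(U)^N$ (see \cite[Chapter 3]{HP}), and its restriction to $U_l$ belongs to
$H_0^1(U_l)^N$. We apply \eqref{func} on each $U_l$ and sum, using the Cauchy--Schwarz inequality:
\[
\beta^{-2/N}\tau(|\Omega|)\,E(u)=\|u\|_{L^1}^2\le\beta^{-2/N}\Big(\sum_l\tau(|U_l|)\Big)E(u).
\]
The function $\tau$ is strictly increasing and strictly superadditive. Therefore $U$ is connected
and $|\Omega\setminus U|=0$.

After a rotation we have $n=e_1$, so $u(x)=v(x_1/\beta,x')\,e_1$ with $v\in H^1_0(\widetilde U)$
and $v\ge0$. By \eqref{stretch}, $v$ gives equality in the scalar Saint-Venant inequality on
$\widetilde U$. By \eqref{BDV}, $\widetilde U$ is a ball up to a null set. Thus $\Omega$ is a
Lam\'e spheroid up to a null set, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Large Poisson coefficients}

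When the material is nearly incompressible, a rotation is a better competitor than a displacement
in a fixed direction.

\begin{proposition}\label{prop:fail}
In every dimension, \eqref{main} is false for $\nu$ close enough to $1/2$. For $N=2$ it is false as
soon as $\nu>49/130$. Moreover, for $N=2$ and all $\nu\ge1/3$,
\[
16\pi\mu\le\inf_\Omega|\Omega|^2\Lambda(\Omega;1)\le18\pi\mu .
\]
\end{proposition}

\begin{proof}
Testing \eqref{defL} with a fixed divergence-free field bounds $\Lambda(B;1)/\mu$ independently of
$a$. The right-hand side of \eqref{main}, divided by $\mu$, tends to infinity with $a$. This proves
the first claim.

In the unit disk, take $u=(1-|x|)(-x_2,x_1)$. Then $\Div u=0$, and
\[
\|u\|_{L^1}=\frac\pi6,\qquad E(u)=2\pi\int_0^1\big((1-2s)^2+(1-s)^2\big)s\,ds=\frac\pi2 .
\]
So $|B|^2\Lambda(B;1)\le18\pi\mu$. The right-hand side of \eqref{main} is $8\pi\beta\mu$, which is
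larger when $\beta>9/4$, that is when $\nu>49/130$. Finally, $E$ increases with $a$, so the lower
bound follows from \eqref{main} with $\beta=2$.
\end{proof}

\section{The case of a uniform load}\label{sec:uniform}

For $a>3$ the right-hand side of \eqref{identity} changes sign, and we need another argument. We
slice $\Omega$ orthogonally to the load and keep only the mean of $\Div u$ on each slice.

\subsection{A Saint-Venant inequality by slices}

Let $\Omega$ be open with finite positive measure, and let $v\in C_c^\infty(\Omega)$. Denote by
$h(s)$ the $(N-1)$-dimensional measure of the slice $\{x':(s,x')\in\Omega\}$. Set
\[
F(s)=\int_{\R^{N-1}}v(s,x')\,dx',\qquad
J(v)=\int_\Omega|\nabla'v|^2\,dx+\int_{\{h>0\}}\frac{F'(s)^2}{h(s)}\,ds .
\]
If $h(s)=0$, the slice is empty and $F(s)=F'(s)=0$. The functional $J$ is obtained from the
Dirichlet energy by replacing $\partial_1v$ with its mean on each slice. In particular
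$J(v)\le\int|\nabla v|^2$. The Saint-Venant inequality still holds for this smaller functional,
with the same constant.

\begin{lemma}\label{lem:slice}
For every $v\in C_c^\infty(\Omega)$, we have $\big(\int_\Omega v\big)^2\le\tau(|\Omega|)\,J(v)$.
\end{lemma}

\begin{proof}
We use the first component of Knothe's map \cite{Knothe}. Let $B=B(0,R)$ have volume $|\Omega|$,
and let $\kappa(\eta)=\omega_{N-1}(R^2-\eta^2)^{(N-1)/2}$ be the measure of its slices. Define
$Y(s)\in[-R,R]$ by
\[
\int_{-R}^{Y(s)}\kappa(\eta)\,d\eta=\int_{-\infty}^sh .
\]
We may assume $v\ne0$. Let $I$ be the smallest closed interval containing the projection of the
support of $v$ on the first axis. Then $F$ vanishes at the endpoints of $I$. Since $\Omega$ is
open, $|Y|<R$ on $I$. So $Y$ is absolutely continuous on $I$, with $Y'=h/\kappa(Y)$.

All integrals in $s$ below are taken over $I\cap\{h>0\}$. On this set, the arithmetic--geometric
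mean inequality gives $N\le Y'+(N-1)(Y')^{-1/(N-1)}$. We multiply by $|F|$ and integrate the first
term by parts over $I$:
\begin{equation}\label{knothe}
N\int|F|\,ds\le\int|Y|\,|F'|\,ds+(N-1)\int\Big(\frac{\kappa(Y)}h\Big)^{\frac1{N-1}}|F|\,ds .
\end{equation}
Put $D(s)=\int|\nabla'v(s,x')|^2dx'$. The Saint-Venant inequality in dimension $N-1$ reads
\[
F^2\le\frac{h}{(N-1)(N+1)}\Big(\frac h{\omega_{N-1}}\Big)^{\frac2{N-1}}D .
\]
So the last term of \eqref{knothe} is at most
$\int\big(\frac{N-1}{N+1}(R^2-Y^2)\,h\big)^{1/2}D^{1/2}\,ds$. By the Cauchy--Schwarz inequality,
\[
N^2\Big(\int|F|\,ds\Big)^2\le J(v)\int\Big(Y^2+\frac{N-1}{N+1}(R^2-Y^2)\Big)h\,ds .
\]
Now $h\,ds=\kappa(Y)\,dY$, and $\eta^2+\frac{N-1}{N+1}(R^2-\eta^2)$ is the mean of $|y|^2$ on the
slice $B\cap\{y_1=\eta\}$. The last integral is therefore at most
$\int_B|y|^2=N^2\tau(|\Omega|)$. Since $|\int v|\le\int|F|$, the lemma follows.
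\end{proof}

\subsection{Optimality and stability}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume $\xi=e_1$. By density it is enough to test \eqref{compl} with
$u\in C_c^\infty(\Omega)^N$. Let $F$ be the slice integral of $u_1$. The terms $\partial_ju_j$ with
$j\ge2$ have zero integral on each slice, so $\int\Div u(s,x')\,dx'=F'(s)$. The Cauchy--Schwarz
inequality on each slice then gives
\[
E(u)\ge\int|\nabla u_1|^2\,dx+a\int_{\{h>0\}}\frac{(F')^2}h\,ds .
\]
Set $v(z)=u_1(\beta z_1,z')$,and let $J$ be the functional of Lemma~\ref{lem:slice} for the set $\widetilde\Omega$. Since
$1=\beta^{-2}+a\beta^{-2}$, a change of variables turns the last inequality into
\[
E(u)\ge\beta\Big(\frac1{\beta^2}\int|\nabla v|^2+\frac a{\beta^2}\,J(v)\Big).
\]
We apply \eqref{BDV} to the first term and Lemma~\ref{lem:slice} to the second. We also have
$\delta(\widetilde\Omega)=\delta_{e_1}(\Omega)$ and $\int u_1=\beta\int v$. Hence
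\[
E(u)\ge\Big(1+\frac{c_N}{\beta^2}\,\delta_{e_1}(\Omega)^2\Big)
\frac{(\int u_1)^2}{\beta\,\tau(|\Omega|/\beta)} .
\]
As $\beta\,\tau(|\Omega|/\beta)=\beta^{-2/N}\tau(|\Omega|)$, this is \eqref{unif}. Equality for
spheroids follows from \eqref{value}.
\end{proof}

\begin{remark}
The exponent $2$ in \eqref{unif} cannot be lowered. Let $\Sph_\gamma$ be the spheroid of volume $V$
with axis $e_1$ and axis ratio $\gamma$. The test field $(\rho^2-x_1^2/\gamma^2-|x'|^2)\,e_1$ gives
\[
\mu\,C(\Sph_\gamma,e_1)\ge\frac{N\gamma^{-2/N}}{\beta^2/\gamma^2+N-1}\,\tau(V)
=\beta^{-2/N}\tau(V)\big(1+O((\gamma-\beta)^2)\big),
\]
while $\delta_{e_1}(\Sph_\gamma)$ is of order $|\gamma-\beta|$.
\end{remark}

\section{The first eigenvalue}\label{sec:eigen}

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
Let $N\ge2$ and $\nu<1/2$. Let $B$ be a ball with $|B|=|\Sph|$, and let $\lambda_1^D(B)$ be its
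first Dirichlet eigenvalue for the Laplacian. Then
\[
\Lambda(\Sph)<\mu^{1-1/N}(\lambda+2\mu)^{1/N}\lambda_1^D(B).
\]
\end{proposition}

\begin{proof}
In \eqref{stretch}, take for $v$ the first Dirichlet eigenfunction of $B(0,\rho)$. This gives
$\Lambda(\Sph)\le\mu\lambda_1^D(B(0,\rho))=\mu\beta^{2/N}\lambda_1^D(B)$.

If equality held, $u=u_1e_1$ would be an eigenfunction of the Lam\'e system. The second equation of
the system would then give $\partial_1\partial_2v=0$. A radial function with this property is a
quadratic polynomial, and $v$ is not one.
\end{proof}

For $N=2$ this is the second inequality of Theorem~\ref{thm:eigen}. It also shows that the exact
analogue of \eqref{main} for $q=2$ is false.

\begin{remark}
For $\nu\ge0.35$ the unit disk has $\Lambda=\mu j_{1,1}^2$, by \cite[Theorem 5.1]{HLP}. In this
range, Proposition~\ref{prop:upper} shows that the disk is not optimal if
$\beta\le j_{1,1}^2/j_{0,1}^2$. This extends the non-optimality result of \cite{HLP} from
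$\nu\le0.4$ to $\nu\le0.408$, close to the value $0.41$ observed numerically there.
\end{remark}

\subsection{A lower bound in the plane}

We replace the tensor $A(u)$ by a family of scalar functions, one for each direction. We then
average a one-dimensional inequality over all lines, as in the proofs of Hardy inequalities by
Davies \cite{Davies} and by M.~and T.~Hoffmann-Ostenhof and Laptev \cite{HHL}.

Let $\langle\cdot\rangle$ denote the mean over an angle in $[0,2\pi]$, and let
$e_\theta=(\cos\theta,\sin\theta)$. For $u=w\,e_\alpha$ with $w=|u|$, define
\[
\psi_\theta=w\,K(\theta-\alpha),\qquad K(\phi)=\frac\beta{\cos^2\phi+\beta^2\sin^2\phi},
\]
with $\psi_\theta=0$ where $u=0$. Each $\psi_\theta$ is a Lipschitz function of $u$. Since
$\langle K\rangle=1$, we have $\langle\psi_\theta\rangle=|u|$.

\begin{lemma}\label{lem:xray}
If $0<a\le\sqrt2$ and $u\in H^1(\R^2)^2$, then
$E(u)\ge2\beta\int\big\langle(e_\theta\cdot\nabla\psi_\theta)^2\big\rangle\,dx$.
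\end{lemma}

\begin{proof}
At a point where $u\ne0$, rotate the coordinates so that $\alpha=0$. With the notation of
Proposition~\ref{prop:identity}, $\nabla w=(g,r)$ and $w\nabla\alpha=(k,m)$. Writing $c=\cos\theta$
and $s=\sin\theta$, we have
\[
e_\theta\cdot\nabla\psi_\theta=K(\theta)(gc+rs)-K'(\theta)(kc+ms).
\]
Differentiate the formula $\langle(p_1c^2+p_2s^2)^{-1}\rangle=(p_1p_2)^{-1/2}$ with respect to
$p_1$ and $p_2$, at $(p_1,p_2)=(1,\beta^2)$. This gives
\[
\langle K^2c^2\rangle=\frac\beta2,\quad\langle K^2s^2\rangle=\frac1{2\beta},\quad
\langle K'^2c^2\rangle=\frac{a^2}{4\beta},\quad\langle K'^2s^2\rangle=\frac{a^2}{4\beta^3}.
\]
An integration by parts gives
$-2\langle KK'cs\rangle=\langle K^2(c^2-s^2)\rangle=a/(2\beta)$. The remaining products are odd in
$\theta$. Hence
\[
2\beta\big\langle(e_\theta\cdot\nabla\psi_\theta)^2\big\rangle
=\beta^2g^2+r^2+a(gm+rk)+\frac{a^2}2k^2+\frac{a^2}{2\beta^2}m^2 .
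\]
On the other hand,
\[
|\nabla u|^2+a(\Div u)^2-a\det\nabla u=\beta^2g^2+r^2+a(gm+rk)+k^2+\beta^2m^2 .
\]
For $a\le\sqrt2$ the second expression is at least the first. Both vanish a.e.\ on $\{u=0\}$. We
integrate and use \eqref{null}.
\end{proof}

\begin{lemma}\label{lem:1d}
For $\ell>0$ and $\psi\in H^1_0(-\ell,\ell)$,
\[
\int_{-\ell}^\ell(\psi')^2\,ds\ge\frac{\sqrt3\,\pi}2\int_{-\ell}^\ell\frac{\psi^2}{\ell^2+s^2}\,ds .
\]
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. The function $\chi=(1-s^2)/\sqrt{1+s^2}$ is positive in $(-1,1)$ and
solves $-\chi''=3\chi/(1+s^2)^2$. The ground state substitution gives
$\int(\psi')^2\ge3\int\psi^2/(1+s^2)^2$. We also have $\int(\psi')^2\ge\frac{\pi^2}4\int\psi^2$.
Multiply these two inequalities and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
It remains to prove the lower bound. The assumption on $\nu$ is equivalent to $a\le\sqrt2$. Let
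$u\in C_c^\infty(\Omega)^2$. For $x\in\Omega$, let $d(x,\theta)$ be the distance from $x$ to
$\R^2\setminus\Omega$ along the ray of direction $e_\theta$, and put
\[
P(x,\theta)=\tfrac12\big(d(x,\theta)^2+d(x,\theta+\pi)^2\big).
\]
In polar coordinates centered at $x$ we see that $\frac12\int_0^{2\pi}d^2\,d\theta\le|\Omega|$.
Thus $\langle P(x,\cdot)\rangle\le|\Omega|/\pi$.

Almost every line parallel to $e_\theta$ meets $\Omega$ in a union of bounded intervals. On such an
interval, of half-length $\ell$, we have $P=\ell^2+s^2$, where $s$ is the distance to the midpoint.
Lemma~\ref{lem:1d} and Fubini's theorem give
\[
\int_\Omega(e_\theta\cdot\nabla\psi_\theta)^2\,dx
\ge\frac{\sqrt3\,\pi}2\int_\Omega\frac{\psi_\theta^2}{P}\,dx .
\]
At each point of $\Omega$, the Cauchy--Schwarz inequality in $\theta$ gives
\[
\Big\langle\frac{\psi_\theta^2}P\Big\rangle\ge\frac{\langle\psi_\theta\rangle^2}{\langle P\rangle}
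\ge\frac{\pi|u|^2}{|\Omega|}.
\]
By Lemma~\ref{lem:xray}, $|\Omega|\,E(u)\ge\sqrt3\,\pi^2\beta\int|u|^2$. Since
$\mu\beta=\sqrt{\mu(\lambda+2\mu)}$, the proof is complete.
\end{proof}

\section{Conclusion}

\subsection{A conjecture}

For $q=1$ and $N=2$, the ellipse is optimal when $\nu\le1/3$, and \eqref{main} is violated by the
disk when $\nu>49/130$. We conjecture that there is no intermediate regime:
\[
\inf_\Omega|\Omega|^2\Lambda(\Omega;1)=\mu\,\min\{8\pi\beta,\ 18\pi\}
\qquad\text{for all }\nu<1/2 .
\]
The optimal shape would then jump from the ellipse of axis ratio $9/4$ to the disk at
$\nu=49/130$. Theorem~\ref{thm:main} proves this formula for $\nu\le1/3$. In the remaining range,
Proposition~\ref{prop:fail} proves it only up to a factor $9/8$.

\subsection{The exponent $q=2$}

For the first eigenvalue, the displacement of constant direction on the spheroid is no longer an
exact solution (Proposition~\ref{prop:upper}), and we do not expect an explicit minimizer for small
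$\nu$. In view of Theorems~\ref{thm:main} and~\ref{thm:eigen}, it is natural to ask whether the
minimizer is then a convex body of revolution close to the Lam\'e spheroid. We leave this question
open.

\end{document}
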